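\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sln}{\mathrm{SL}(n)}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\Po}{\mathcal{P}_o^n}
\newcommand{\ro}{\R^n\setminus\{o\}}
\newcommand{\Val}{\mathcal{V}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pos}{pos}

\title{\bf Continuous $\sln$ covariant function-valued valuations:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof of the classification of continuous, $\sln$ covariant
function-valued valuations on polytopes containing the origin is given for
$n\ge3$. The classification stated by Jin Li turns out to need one correction:
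the integral against a Radon measure must be replaced by a Stieltjes integral
against an arbitrary continuous function. We prove the corrected theorem under
the original hypotheses and determine exactly when the original formula holds.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\Kn$ for the set of nonempty compact convex subsets of $\R^n$, with the
Hausdorff metric, and $\Po$ for the set of convex polytopes that contain the
origin $o$. A map $Z$ from one of these sets to a vector space is a
\emph{valuation} if
\[
Z(K\cup L)+Z(K\cap L)=ZK+ZL
\]
for all $K,L$ in its domain with convex union. We consider values in $F(\ro)$,
the vector space of all real functions on $\ro$. Such a valuation is
\emph{continuous} if $K\mapsto ZK(x)$ is continuous for each $x\ne o$, and
\emph{$\sln$ covariant} if $Z(\phi K)(x)=ZK(\phi^tx)$ for all $\phi\in\sln$.

Examples come from $L_p$ moment and difference bodies \cite{Lud05,Par14}, from
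$L_p$ intersection bodies \cite{HL06,Hab09}, and from the Laplace transform
\cite{LM17}. Li \cite{Li21} brought these examples into one framework, and later
used it to characterize the Legendre transform \cite{Li23}. For the
contravariant theory, see \cite{Li18,TLL24}. The main theorem of \cite{Li21}
(Theorem~1 there) asserts that, for $n\ge3$, the continuous and $\sln$ covariant
valuations $Z:\Po\to F(\ro)$ are exactly the maps
\begin{equation}\label{eq:Li}
ZP(x)=\zeta(h_P(x))+\zeta(-h_{-P}(x))
+\frac1{|x|}\int_\R V_{n-1}(P\cap H_{x,t})\,d\mu(t),
\end{equation}
where $\zeta\in C(\R)$ and $\mu$ is a signed Radon measure without atoms. In
this formula $h_P(x)=\max_{y\in P}x\cdot y$, $H_{x,t}=\{y:x\cdot y=t\}$, and
$V_{n-1}$ is $(n-1)$-dimensional volume.

As stated, the ``only if'' part of that assertion is false, because the list
\eqref{eq:Li} is incomplete. We keep all the hypotheses and obtain the complete
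list. The only change is that $d\mu$ becomes $dg$.

\begin{thm}\label{thm:main}
For $n\ge3$, the continuous and $\sln$ covariant valuations $Z:\Po\to F(\ro)$
are exactly the maps
\begin{equation}\label{eq:main}
ZP(x)=\zeta(h_P(x))+\zeta(-h_{-P}(x))
+\frac1{|x|}\int_\R V_{n-1}(P\cap H_{x,t})\,dg(t)
\end{equation}
with $\zeta,g\in C(\R)$ and $g(0)=0$. The pair $(\zeta,g)$ is determined by $Z$.
\end{thm}

The integral in \eqref{eq:main} is a Riemann--Stieltjes integral. It exists for
every continuous $g$, since the \emph{integrand} has bounded variation. The two
formulas are related as follows.

\begin{cor}\label{cor:BV}
The valuation \eqref{eq:main} has a representation \eqref{eq:Li} if and only if
$g$ has bounded variation on compact intervals. In particular, $\zeta=0$ and
$g(t)=t\cos(\pi/t)$, $g(0)=0$, give a continuous and $\sln$ covariant valuation
that is not of the form \eqref{eq:Li}.
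\end{cor}

The missing valuations are lost in the proof of \cite[Lemma~16]{Li21}. There the
$(n-1)$-st derivative of $r\mapsto r^nZT^n(re_1)$, where $T^n$ is the standard
simplex, is shown to be continuous and is then taken to be locally of bounded
variation. For \eqref{eq:main} with $\zeta=0$, this derivative equals $g(r)$ for
$r>0$, so it need not have that property. We know of no earlier correction and
of no other proof of the classification.

The argument in \cite{Li21} solves functional equations for simplices of every
dimension. On lower-dimensional polytopes it produces Euler-type valuations,
which are then eliminated by continuity. In full dimension it proves the
differentiability just mentioned and applies the structure theorem for functions
of bounded variation. Our proof avoids the induction on dimension, the
Euler-type valuations and all differentiability arguments. It rests on two
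observations. First, a lower-dimensional polytope can be squeezed to a segment
without changing $ZP(e_n)$. Second, $g$ can be read off from boxes, and one
average over dilations of the last coordinate shows that this $g$ also gives the
right values on simplices.

We do retain one known ingredient, the uniqueness argument of
Lemma~\ref{lem:unique}, and we prove it in full. It uses dissections of simplices
as in Ludwig \cite{Lud05}. Its three steps are adapted from Ludwig and Reitzner
\cite[\S3]{LR17}, Li and Ma \cite[\S4.1]{LM17}, and Haberl
\cite[Lemma~3.2]{Hab09}, and all three have counterparts in \cite[\S5]{Li21}.
Li and Ma also pass from the cube to the simplex, by a lattice dissection that
needs a hypothesis on translations, which is not available here. Averaging over
linear maps is a standard way of smoothing valuations (see \cite{Ale10,Kno26});
we use it instead to derive an exact identity.

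After fixing notation in \S\ref{sec:prelim}, we prove the ``if'' part in
\S\ref{sec:prop}. The ``only if'' part consists of three lemmas, in
\S\S\ref{sec:unique}--\ref{sec:low}, which are combined in \S\ref{sec:proofs}.
In \S\ref{sec:further} we note that \eqref{eq:Li} is valid for homogeneous and
for increasing valuations. The other classifications in \cite{Li21}, with
different hypotheses or on larger domains, are not treated here.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $n\ge3$. Standard facts on convex bodies can be found in
\cite{Sch14}. Square brackets denote convex hulls, and $e_1,\dots,e_n$ is the
standard basis. A valuation is \emph{simple} if it is zero on all sets of
dimension less than $n$. Put
\[
T^n=[o,e_1,\dots,e_n],\qquad C^n=[0,1]^n,\qquad
D_t=\operatorname{diag}(1,\dots,1,t)\quad(t\in\R).
\]
We call $y\cdot e_n$ the \emph{height} of $y$ and write $H=e_n^\perp$. The
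volume and orientation preserving linear maps that preserve heights form the
group
\[
G=\{\phi\in\sln:\phi^te_n=e_n\}.
\]
Let $\Val$ be the vector space of continuous, $G$ invariant valuations
$z:\Po\to\R$.

We use two textbook facts. By the Brunn--Minkowski theorem, for $K\in\Kn$ and
$x\neq o$ the compactly supported function $a(t)=V_{n-1}(K\cap H_{x,t})$ is first
nondecreasing and then nonincreasing. Its total variation is therefore
$\operatorname{Var}(a)=2\max a$. Next, if $a$ has bounded variation on a compact
interval $I$ and vanishes at its endpoints, and if $g$ is continuous, then the
following Riemann--Stieltjes integrals exist and satisfy
\begin{equation}\label{eq:RS}
\int_Ia\,dg=-\int_Ig\,da,\qquad
\Big|\int_Ia\,dg\Big|\le\operatorname{Var}(a)\max_I|g|;
\end{equation}
see \cite[Chapter~7]{Apo74}. So for $g\in C(\R)$ we may define
\[
M_gK(x)=\frac1{|x|}\int_\R V_{n-1}(K\cap H_{x,t})\,dg(t),
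\]
integrating over any compact interval whose interior contains
$\{x\cdot y:y\in K\}$.

\section{Properties of the valuations}\label{sec:prop}

\begin{lem}\label{lem:if}
For $\zeta,g\in C(\R)$, the maps $K\mapsto\zeta(h_K)+\zeta(-h_{-K})$ and $M_g$
are continuous and $\sln$ covariant valuations on $\Kn$, and $M_g$ is simple.
\end{lem}

\begin{proof}
The first map is continuous, and it is covariant because
$h_{\phi K}(x)=h_K(\phi^tx)$. It is a valuation because
$h_{K\cup L}=\max\{h_K,h_L\}$ and $h_{K\cap L}=\min\{h_K,h_L\}$ when $K\cup L$ is
convex.

If $g$ is a polynomial, Fubini's theorem gives
$M_gK(x)=\int_Kg'(x\cdot y)\,dy$, which has all the stated properties. For
general $g$, choose polynomials $g_k\to g$ uniformly on compact sets. If $K$ lies
in the open ball of radius $R$ about $o$, then \eqref{eq:RS} gives
\[
|M_gK(x)-M_{g_k}K(x)|\le\frac{2(2R)^{n-1}}{|x|}\max_{|t|\le R|x|}|g(t)-g_k(t)|.
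\]
Thus, for each $x$, the convergence is uniform on bounded families of bodies, and
all the properties pass to the limit.
\end{proof}

We need the values of $M_g$ on $D_tC^n$ and $D_tT^n$. To absorb a sign, for
$f\in C(\R)$ with $f(0)=0$ we put
\[
m_f(P)=M_gP(e_n),\qquad\text{where } g(t)=\sgn(t)f(t).
\]
By Lemma~\ref{lem:if}, $m_f$ is a simple element of $\Val$. For $t\ne0$ and
$0\le s\le1$, the sections of $D_tC^n$ and $D_tT^n$ at height $st$ have volumes
$1$ and $(1-s)^{n-1}/(n-1)!$. The values of $m_f$ are the Stieltjes integrals of
these volumes over $0\le s\le1$ against $s\mapsto f(st)$. Integrating by parts in
the second case, we obtain
\begin{equation}\label{eq:test}
m_f(D_tC^n)=f(t),\qquad m_f(D_tT^n)=\int_0^1f(st)\rho(s)\,ds,
\qquad\text{where }\rho(s)=\frac{(1-s)^{n-2}}{(n-2)!}.
\end{equation}
Both formulas also hold for $t=0$.

\section{A uniqueness argument}\label{sec:unique}

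\begin{lem}\label{lem:unique}
If $z\in\Val$ is simple and $z(D_tT^n)=0$ for all $t\in\R$, then $z=0$.
\end{lem}

\begin{proof}
Since $z$ is simple, it is additive when a polytope is cut by a hyperplane
through $o$. In particular, let $S=[o,v_1,\dots,v_n]$ be an $n$-simplex and let
$w$ lie strictly between $v_1$ and $v_2$. Then
\begin{equation}\label{eq:cut}
z(S)=z([o,w,v_2,v_3,\dots,v_n])+z([o,v_1,w,v_3,\dots,v_n]).
\end{equation}
We first prove $z(S)=0$, by induction on the number $k\ge1$ of vertices of $S$
outside $H$.

\emph{Step 1: $k=1$.} Let $v_1,\dots,v_{n-1}\in H$, and let $v_n$ have height
$t\ne0$. As $n-1\ge2$, we can order $v_1,\dots,v_{n-1}$ so that their determinant
$a$ in $H=\R^{n-1}$ is positive. The linear map taking $v_1,\dots,v_n$ to
$ae_1,e_2,\dots,e_{n-1},te_n$ belongs to $G$, so
\[
z(S)=\xi_t(a):=z([o,ae_1,e_2,\dots,e_{n-1},te_n]).
\]
With $w=\lambda v_1+(1-\lambda)v_2$, equation \eqref{eq:cut} reads
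$\xi_t(a)=\xi_t(\lambda a)+\xi_t((1-\lambda)a)$, for all $a>0$ and $0<\lambda<1$.
Thus $\xi_t$ is additive and continuous on $(0,\infty)$, and
$\xi_t(a)=a\xi_t(1)=a\,z(D_tT^n)=0$.

\emph{Step 2: $k\ge2$.} Let $v_1,v_2\notin H$. By continuity we may assume that
their heights differ. The line through them then meets $H$ in a third point $w$.
One of the points $v_1,v_2,w$ lies between the other two. Applying
\eqref{eq:cut} with the points in that order gives, for suitable signs,
\[
z(S)=\pm z([o,w,v_2,v_3,\dots,v_n])\pm z([o,v_1,w,v_3,\dots,v_n]).
\]
Both simplices on the right have $k-1$ vertices outside $H$, so $z(S)=0$.

\emph{Step 3: polytopes.} Let $P\in\Po$ be $n$-dimensional. Triangulating the
facets that miss $o$ dissects $P$ into $n$-simplices $S_i$ with vertex $o$. We
have $S_i=P\cap\pos S_i$, where $\pos S_i$ is the cone generated by $S_i$. The
facet hyperplanes of all these cones cut $\R^n$ into closed $n$-dimensional cones
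$Q$, and successive cutting gives $z(L)=\sum_Qz(L\cap Q)$ for every $L\in\Po$.
If $P\cap Q$ is $n$-dimensional, then exactly one of the sets $S_i\cap Q$ equals
$P\cap Q$ and the others are lower-dimensional. Otherwise all of them are
lower-dimensional. Hence
\[
z(P)=\sum_Qz(P\cap Q)=\sum_Q\sum_iz(S_i\cap Q)=\sum_iz(S_i)=0.\qedhere
\]
\end{proof}

\section{Simple valuations}\label{sec:simple}

\begin{lem}\label{lem:simple}
If $z\in\Val$ is simple, then $z=m_c$, where $c(t)=z(D_tC^n)$.
\end{lem}

\begin{proof}
Put $p(t)=z(D_tT^n)$. Both $c$ and $p$ are continuous and vanish at $0$. Consider
the average
\[
\bar z(P)=\int_0^1z(D_sP)\rho(s)\,ds,\qquad P\in\Po.
\]
It is a simple valuation, and it is $G$ invariant because $D_sGD_s^{-1}=G$ for
$s>0$. It is continuous because $(s,P)\mapsto z(D_sP)$ is jointly continuous and
$[0,1]$ is compact. So $\bar z\in\Val$.

Since $D_sD_t=D_{st}$, formula \eqref{eq:test} gives
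\[
\bar z(D_tT^n)=\int_0^1p(st)\rho(s)\,ds=m_p(D_tT^n).
\]
Lemma~\ref{lem:unique} yields $\bar z=m_p$. Now evaluate this identity on the box
$D_tC^n$. Using both parts of \eqref{eq:test}, we find
\[
z(D_tT^n)=p(t)=m_p(D_tC^n)=\bar z(D_tC^n)
=\int_0^1c(st)\rho(s)\,ds=m_c(D_tT^n).
\]
A second application of Lemma~\ref{lem:unique} yields $z=m_c$.
\end{proof}

\section{Lower-dimensional polytopes}\label{sec:low}

\begin{lem}\label{lem:low}
Let $z\in\Val$ and define the continuous function
$\zeta(t)=z([o,te_n])-\frac12z(\{o\})$. For all $P\in\Po$ with $\dim P<n$,
\[
z(P)=\zeta(h_P(e_n))+\zeta(-h_{-P}(e_n)).
\]
\end{lem}

\begin{proof}
Let $E$ be a hyperplane containing $P$. Both sides are continuous in $P$, so
after a small rotation we may assume $E\ne H$. Choose $v\in E$ of height $1$ and
a basis $w_1,\dots,w_{n-1}$ of $H$ whose first $n-2$ vectors span $E\cap H$. For
$\varepsilon>0$ define $\phi_\varepsilon\in G$ by
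\[
\phi_\varepsilon v=e_n,\qquad
\phi_\varepsilon w_i=\varepsilon w_i\quad(i\le n-2),\qquad
\phi_\varepsilon w_{n-1}=\varepsilon^{2-n}w_{n-1}.
\]
As $\varepsilon\to0$, the restriction of $\phi_\varepsilon$ to $E$ tends to the
map $y\mapsto(y\cdot e_n)e_n$. Therefore $\phi_\varepsilon P\to[ae_n,be_n]$,
where $a=-h_{-P}(e_n)\le0\le b=h_P(e_n)$. Invariance, continuity and the
valuation property give
\[
z(P)=z([ae_n,be_n])=z([o,ae_n])+z([o,be_n])-z(\{o\})=\zeta(a)+\zeta(b).\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:BV}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:if}, every map \eqref{eq:main} is a continuous and $\sln$
covariant valuation.

Conversely, let $Z$ be such a valuation. Then $z(P)=ZP(e_n)$ defines an element
of $\Val$. With $\zeta$ from Lemma~\ref{lem:low}, the map
\[
P\mapsto z(P)-\zeta(h_P(e_n))-\zeta(-h_{-P}(e_n))
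\]
is a simple element of $\Val$. By Lemma~\ref{lem:simple} it equals
$P\mapsto M_gP(e_n)$ for some $g\in C(\R)$ with $g(0)=0$. This is \eqref{eq:main}
for $x=e_n$ and all $P$. Every $x\ne o$ has the form $\phi^te_n$ with
$\phi\in\sln$, and both sides of \eqref{eq:main} are covariant. So
\eqref{eq:main} holds for all $x\neq o$.

Finally, \eqref{eq:main} and \eqref{eq:test} give
\begin{equation}\label{eq:recover}
Z[o,te_n](e_n)=\zeta(t)+\zeta(0),\qquad
Z(D_tC^n)(e_n)=\zeta(t)+\zeta(0)+\sgn(t)g(t),
\end{equation}
and these equations determine $\zeta$ and $g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BV}]
The relation $\mu((a,b])=g(b)-g(a)$ is a bijection between the signed Radon
measures without atoms and the continuous functions of locally bounded variation
with $g(0)=0$. For corresponding $\mu$ and $g$, the integrals in \eqref{eq:Li}
and \eqref{eq:main} agree. The first assertion now follows from the uniqueness of
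$(\zeta,g)$. For $g(t)=t\cos(\pi/t)$ we have $g(1/k)=(-1)^k/k$, so the variation
of $g$ on $[0,1]$ is at least $\sum_{k\ge1}\big(\frac1k+\frac1{k+1}\big)=\infty$.
\end{proof}

The counterexample uses only Lemma~\ref{lem:if} and \eqref{eq:recover}, so it can
be checked independently of \S\S\ref{sec:unique}--\ref{sec:low}. Allowing $\mu$
to have infinite variation near $0$ would not repair \eqref{eq:Li}, since $g$ may
be chosen nowhere differentiable.

\section{Further results}\label{sec:further}

Several natural hypotheses force bounded variation. In particular,
\eqref{eq:Li} remains available for the homogeneous valuations considered in
\cite[\S11]{Li21}.

\begin{cor}
A continuous and $\sln$ covariant valuation $Z:\Po\to F(\ro)$ has the form
\eqref{eq:Li} if it satisfies one of the following conditions, where $q\in\R$ is
fixed.
\begin{enumerate}
\item[(a)] $ZP(\alpha x)=\alpha^qZP(x)$ for all $\alpha>0$, $P\in\Po$ and $x\ne o$.
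\item[(b)] $Z(\alpha P)=\alpha^qZP$ for all $\alpha>0$ and $P\in\Po$.
\item[(c)] $ZP\le ZQ$ for all $P,Q\in\Po$ with $P\subset Q$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $Z$ as in \eqref{eq:main}. Replacing $x$ by $\alpha x$ changes $g(t)$ into
$\alpha^{-1}g(\alpha t)$, and replacing $P$ by $\alpha P$ changes it into
$\alpha^{n-1}g(\alpha t)$. By uniqueness, $g$ is positively homogeneous of degree
$q+1$ in case (a) and of degree $q-n+1$ in case (b). In case (c), the identity
\[
Z\big(D_t([0,\alpha]^{n-1}\times[0,1])\big)(e_n)
=\zeta(t)+\zeta(0)+\alpha^{n-1}\sgn(t)g(t)
\]
shows, on dividing by $\alpha^{n-1}$ and letting $\alpha\to\infty$, that $g$ is
nondecreasing. In each case the continuous function $g$ is monotone on
$(-\infty,0]$ and on $[0,\infty)$, so Corollary~\ref{cor:BV} applies.
\end{proof}

\end{document}
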